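\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wz}{\tilde}

\title[Weakly distance-regular circulant digraphs]{Weakly distance-regular circulant digraphs with several types of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the possible shapes of the subdigraph formed by the arcs of a given type in an arbitrary weakly distance-regular circulant digraph. As an application, we classify the weakly distance-regular circulant digraphs of prime power order, and those of odd order in which every type of arcs has odd valency.
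\end{abstract}

\maketitle

\section{Introduction}

An \emph{association scheme} on a finite set $V$ is a partition $\{R_i\}$ of $V\times V$ which contains the diagonal, is closed under transposition, and has the following property: the number of $z$ with $(x,z)\in R_i$ and $(z,y)\in R_j$ depends only on $i$, $j$ and the relation containing $(x,y)$. See \cite{BCN} for background.

Let $\Gamma$ be a strongly connected digraph with distance function $\partial$. The pair $\wz\partial(x,y)=(\partial(x,y),\partial(y,x))$ is the \emph{two-way distance}, and $\wz\partial(\Gamma)$ is the set of its values. Following Wang and Suzuki \cite{WS}, we call $\Gamma$ \emph{weakly distance-regular} if the level sets of $\wz\partial$ form an association scheme. We allow $\Gamma$ to be undirected, or to have one vertex. The \emph{type} of an arc $(x,y)$ is $\wz\partial(x,y)$. A \emph{circulant} is a Cayley digraph of a cyclic group.

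Distance-regular circulants were classified by Miklavi\v c and Poto\v cnik \cite{MP}. In the directed case, Munemasa, Wang and Yang \cite{MWY} classified the primitive ones, which have prime order and one type of arcs. Together with Zhu \cite{MWYZ}, they then classified all those with one type of arcs, studying subdigraphs of weakly distance-regular circulants along the way. The case of several types is deferred in \cite{MWYZ} to a sequel, and we know of no published solution.

In this paper, we put no restriction on the types of arcs. Write $C_m$ for the directed circuit, $K_h$ for the complete graph and $\overline K_l$ for the edgeless graph. Write $\Delta\times\Sigma$ for the direct product, $\Delta[\Sigma]$ for the lexicographic product, and $t\Sigma$ for $t$ disjoint copies of $\Sigma$. For a prime $p\equiv3\pmod4$, let $P(p)$ be the Paley digraph. Set
\begin{align*}
E&=\Cay(\Z_{13},\{1,3,9\}),\\
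J(p,p')&=\Cay\bigl(\Z_{pp'},\{x\mid (\tfrac{x}{p})(\tfrac{x}{p'})=1\}\bigr)&&(p,p'\text{ primes},\ pp'\equiv3\!\!\pmod4),\\
T(\nu,\sigma)&=\Cay(\Z_\nu,\{1,\sigma\})&&(\sigma\in\Z_\nu,\ \sigma^2=1\neq\sigma).
\end{align*}
Our first theorem holds for every weakly distance-regular circulant.

\begin{thm}\label{main1}
Let $\Gamma$ be a weakly distance-regular circulant having arcs of type $(1,g-1)$. Each component of the subdigraph formed by these arcs is isomorphic to $\Delta_g[\overline K_l]$ for some $l\geq1$, where $\Delta_g$ is as follows.
\begin{itemize}
\item[(i)] $\Delta_2$ is $K_h$, $K_2\times K_h$, a polygon, or a Paley graph of prime order.
\item[(ii)] $\Delta_3$ is $C_3$, $C_4$, $C_3\times K_h$, $C_4\times K_h$, $P(p)$, $E$, $J(p,p')$, or $T(\nu,\sigma)$ with $1+\sigma$ of additive order $2$.
\item[(iii)] If $g\geq4$, then one of the following holds.
\begin{itemize}
\item[(a)] $\Delta_g=C_g$.
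\item[(b)] $\Delta_g$ is $C_{2g-2}$, $C_{2g-2}\times K_h$, or $T(\nu,\sigma)$ with $1+\sigma$ of additive order $g-1$. Moreover, $\Delta_{g-1}=C_{g-1}$, and each arc of type $(1,g-2)$ joins the ends of a path of two arcs of type $(1,g-1)$.
\item[(c)] $\Delta_g=C_m$ with $m>g$. Moreover, there are arcs of type $(1,g-2)$, and the two ends of an arc of type $(1,g-1)$ have the same out-neighbours along them.
\end{itemize}
\end{itemize}
\end{thm}

Each of these families occurs; see Remark~\ref{sharp}. The relations between consecutive types in (b) and (c) correspond to the configurations $C(q)$ and $D(q)$, which were introduced for quasi-thin and thick digraphs in \cite{YLW,YW}.

Our second theorem uses the following table. It gives the girth $c$ of $\Delta$, and the nonzero members of $\wz\partial(\Delta)$ up to interchanging coordinates.
\[
\begin{array}{l|c|l}
\Delta&c&\text{two-way distances}\\ \hline
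K_h,\ h\geq2&2&(1,1)\\
\text{Paley graph of prime order}&2&(1,1),\ (2,2)\\
m\text{-gon},\ m\geq5&2&(i,i),\ 1\leq i\leq m/2\\
C_m,\ m\geq3&m&(i,m-i),\ 1\leq i<m\\
P(p)&3&(1,2)\\
E&3&(1,2),\ (2,3)\\
\Cay(\Z_{2m},\{1,2\}),\ m\geq2&m&(i,m-i),\ 1\leq i<m;\ \ (j,m+1-j),\ 1\leq j\leq m\\
\Cay(\Z_8,\{1,2,3,6\})&2&(1,1),\ (1,2),\ (2,2)\\
\Cay(\Z_{8k},\{1,4k-1,4k\})&2&(i,i),\ 1\leq i\leq2k;\ \ (2j-1,2j),\ 1\leq j\leq k
\end{array}
\]
Let $\Delta$ be in the table, $t\geq1$, and let $\Sigma$ be a weakly distance-regular circulant. Let $D$ be the set $\wz\partial(\Sigma)\setminus\{(0,0)\}$, with $(\infty,\infty)$ adjoined if $t>1$. We call $(\Delta,t,\Sigma)$ \emph{admissible} if the map
\begin{equation}\label{trunc}
(i,j)\longmapsto(\min\{i,c\},\min\{j,c\})
\end{equation}
is injective on $D$ and sends no member of $D$ into $\wz\partial(\Delta)$.

\begin{thm}\label{main2}
If $(\Delta,t,\Sigma)$ is admissible, then $\Delta[t\Sigma]$ is a weakly distance-regular circulant, and its two-way distances are those of $\Delta$ together with the image of $D$ under \eqref{trunc}.

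Conversely, let $\Gamma$ be a weakly distance-regular circulant of order $n>1$, and assume one of the following:
\begin{itemize}
\item[(i)] $n$ is a prime power;
\item[(ii)] $n$ is odd, and every type of arcs has odd valency.
\end{itemize}
Then $\Gamma\cong\Delta[t\Sigma]$ for an admissible triple in which $\Sigma$ has one vertex or satisfies the same assumption.
\end{thm}

Iterating Theorem~\ref{main2} lists all digraphs satisfying (i) or (ii). The case of prime order is the classification of \cite{MWY}. In general the number of types is unbounded. For example, when $p$ is an odd prime, the digraphs of $p$-power order and girth more than $3$ are exactly
\[C_{m_1}[t_1C_{m_2}[\cdots t_{s-1}C_{m_s}[\overline K_{t_s}]\cdots]],\]
where all $m_i,t_i$ are powers of $p$ and $m_1>\dots>m_s>3$.

We do not obtain the classification of all weakly distance-regular circulants. For general $n$, it remains to decide in which ways the subdigraphs of Theorem~\ref{main1} can be combined.

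\section{Preliminaries}

Let $G$ be a finite cyclic group, written additively, and put $G^\#=G\setminus\{0\}$. A partition of $G$ is a \emph{Schur partition} if the relations $\{(x,y)\mid y-x\in X\}$, with $X$ running over its parts, form an association scheme. We call the parts \emph{classes}, and write $x\sim y$ when $x$ and $y$ lie in the same class. A set $X$ is \emph{symmetric} if $X=-X$, and $\pm X$ means $X\cup(-X)$. A subgroup is \emph{closed} if it is a union of classes.

We use the following standard facts freely (see \cite{EP2,Wie}). A sum of classes is a union of classes. If $X$ is a union of classes, then $\gen X$ and $\rad(X)=\{z\mid X+z=X\}$ are closed. The images of the classes modulo a closed subgroup form a Schur partition, and the size of the image of a class divides the size of the class. If $X$ is a class, then so are $mX=\{mx\mid x\in X\}$ for $m$ prime to $|G|$, and $X+a$ whenever $\{a\}$ is a class.

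In the rest of this section, $X\neq\{0\}$ is a class, $L=\rad(X)$, $Q=\gen X/L$, a bar denotes the image in $Q$, and $\Delta=\Cay(Q,\bar X)$. Then $\rad(\bar X)=0$ and $\Cay(\gen X,X)\cong\Delta[\overline K_{|L|}]$.

\begin{lemma}\label{structure}
We can write $Q=\Z_\nu\times Q_1\times\dots\times Q_r$ with $r\geq0$ and $|Q_i|\geq4$, and find a group $K$ of units of $\Z_\nu$, such that the classes of $Q$ are the sets $O\times P_1\times\dots\times P_r$, where $O$ is a $K$-orbit and $P_i\in\{\{0\},Q_i^\#\}$, and such that
\[\bar X=K\times Q_1^\#\times\dots\times Q_r^\#.\]
In particular, $X$ contains a generator of $\gen X$.
\end{lemma}
\begin{proof}
By the structure theorem of Leung--Man and Evdokimov--Ponomarenko \cite{LM,EP1}, as stated in \cite[Theorems 4.1 and 4.2]{EP2}, one of the following holds for a Schur partition of a cyclic group. Either there are closed subgroups $0\neq L'\leq U$, with $U$ proper, such that every class outside $U$ is a union of $L'$-cosets; or the partition is a direct product of the orbit partition of a group of automorphisms and of partitions with two classes. The first alternative fails for $Q$, since $\bar X$ generates $Q$ and has trivial radical. Factors $Q_i$ of prime order can be merged into the orbit factor. As $\bar X$ generates $Q$, it has the stated form after a suitable identification of that factor with $\Z_\nu$.
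\end{proof}

\begin{lemma}\label{basic}
Let $Z\subseteq\gen X$ be a class.
\begin{itemize}
\item[(i)] $|\bar Z|\leq|\bar X|$ and $|Z|\leq|X|$.
\item[(ii)] If $\bar Z$ generates $Q$, then $Z=mX$ for some $m$ prime to $|G|$.
\item[(iii)] If $\bar Z$ is symmetric, then so is every class in $\gen{\bar Z}$.
\item[(iv)] If $0\in\bar X+\bar X+\bar X$, then $0\in\bar Z+\bar Z+\bar Z$.
\item[(v)] If $r\geq1$ and $\bar X+\bar X$ has at most three classes, then $r=1$ and $K=\{1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (i)--(iv) are read off from Lemma~\ref{structure}; in (ii), note that $mX$ is the full preimage of $m\bar X$. If $K+K$ consists of $e$ orbits, then $\bar X+\bar X$ has $2^re$ classes. In (v) we thus have $r=e=1$. Then $|K+K|\leq|K|$, so $K$ is a coset of an additive subgroup, which is trivial since $\rad(\bar X)=0$.
\end{proof}

Given a class $Z\subseteq X+X$, put
\[R(z)=\{x\in X\mid z-x\in X\}\quad(z\in Z),\qquad N(x)=\{x'\in X\mid x+x'\in Z\}\quad(x\in X).\]
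Then $R(z)=z-R(z)$. Double counting gives $|R(z)||Z|=|N(x)||X|$, so by Lemma~\ref{basic} (i),
\begin{equation}\label{RN}
R(z)\subseteq N(x)\ \Longrightarrow\ R(z)=N(x).
\end{equation}
This way of forcing equality is taken from \cite[Lemma 4.2]{MWY}.

We need three more published results.
\begin{itemize}
\item A connected distance-regular circulant graph is a polygon, a complete graph, a complete multipartite graph, $K_2\times K_h$, or a Paley graph of prime order \cite{MP}.
\item Kneser's theorem \cite[Chapter 4]{Nat}: $|A+B|\geq|A+H|+|B+H|-|H|$ for nonempty subsets $A,B$ of $G$, where $H=\rad(A+B)$.
\item The following case of \cite[Theorem 1.1]{MWYZ}, whose first version is in \cite{MWY}.
\end{itemize}

\begin{lemma}\label{four}
Let $A$ and $B\neq A,-A$ be non-symmetric classes with $\gen A=G$, $|A|>1$ and $|B|\leq|A|$. Suppose $A+A\subseteq\pm A\cup B$ and $A-A\subseteq\{0\}\cup\pm A\cup\pm B$. Then there are exactly four nonzero classes. If moreover $|G|$ is prime, then $|G|=13$ and $|A|=3$.
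\end{lemma}

The next two lemmas recognize $\Delta$ from $\bar X+\bar X$.

\begin{lemma}\label{twostep}
Suppose that the vertices at distance $2$ from $0$ in $\Delta$ form at most one class.
\begin{itemize}
\item[(i)] If $\Delta$ has diameter at least $4$, then it is a circuit or a polygon.
\item[(ii)] If $X$ is symmetric, then $\Delta$ is one of the graphs in Theorem~\ref{main1} (i).
\end{itemize}
\end{lemma}
\begin{proof}
If $r\geq1$, then $\bar X=\{1\}\times Q_1^\#$ by Lemma~\ref{basic} (v). One of the two classes in $\{2\}\times Q_1$ must be $\{0\}$ or $\bar X$. So $\nu\leq2$, and $\Delta$ is $K_h$ or $K_2\times K_h$. Assume now $r=0$, so that $\bar X=K$.

Suppose that the diameter is at least $3$. Define $R$ and $N$ in $Q$, for the class $Z$ of vertices at distance $2$. If $x_i\in K$ and $x_1+x_2+x_3$ is at distance $3$, then $R(x_2+x_3)\subseteq N(x_1)$, with equality by \eqref{RN}. If $x_1+x_2+x_3'$ is also at distance $3$, then $R(x_2+x_3)=N(x_1)=R(x_2+x_3')$, so $N(x_1)$ is invariant under the subgroup $\gen{x_3-x_3'}$. The same holds for the sets $\sigma N(x_1)$, $\sigma\in K$, which cover $K$. Hence $x_3=x_3'$. Thus each vertex of $Z$ has a unique out-neighbour at distance $3$, and the vertices at distance $3$ form one $K$-orbit.

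If the diameter is at least $4$, this uniqueness forces the four steps of any shortest path of length $4$ to be equal, say to $x$. Then $N(x)=R(2x)=\{x\}$, so $x+x'\in K\cup\{0\}$ for all $x'\in K\setminus\{x\}$. Since $x$ generates $Q$, it follows that $K=\{x,-x,-2x,\dots,-jx\}$ for some $j\geq0$. If $j\geq2$, then $K$ is symmetric and contains $2x\in Z$, which is absurd. This proves (i).

If $X$ is symmetric and the diameter is at most $3$, then every distance set is a class, and $\Delta$ is distance-regular. Now (ii) follows from \cite{MP}, because $\rad(\bar X)=0$.
\end{proof}

\begin{lemma}\label{kneser}
Let $\{a\}$ be a class of $Q$ with $a-\bar X=\bar X$. Suppose that $\bar X+\bar X$ contains at most one other class. Then one of the following holds:
\begin{itemize}
\item[(i)] $\Delta=T(\nu,\sigma)$, $K=\{1,\sigma\}$ and $a=1+\sigma$;
\item[(ii)] $\Delta$ is $C_m$ or $C_m\times K_h$, and $a=2x_0$, where $x_0$ is the generator of the factor $\Z_m$.
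\end{itemize}
In both cases, $\bar Z+\bar Z$ meets $\gen a$ for every class $\bar Z$ of $Q$.
\end{lemma}
\begin{proof}
Let $k=|\bar X|$. The case $k=1$ is clear. If $k=2$, then $\bar X=K=\{1,\sigma\}$. Here $a=1+\sigma$, since otherwise $a=2=2\sigma$ and $\sigma-1\in\rad(\bar X)$. Also $z+\sigma z=za$ for all $z$.

Let $k\geq3$ and $H=\rad(\bar X+\bar X)$. By Lemma~\ref{basic} (i), $|\bar X+\bar X|\leq k+1<2k-1$. So $H\neq0$ by Kneser's theorem, and $k+1\leq|\bar X+H|\leq|\bar X+\bar X|\leq k+1$. Kneser's theorem now gives $|H|\geq k+1$. Therefore $\bar X=x_0+H^\#$ for some $x_0$, and $a=2x_0$. As $H$ is closed, $\{x_0\}$ and $H^\#$ are classes. Hence $Q=\gen{x_0}\times H$ with classes $\{jx_0\}$ and $jx_0+H^\#$, and the assertions follow.
\end{proof}

\section{The proof of Theorem~\ref{main1}}

Let $\Gamma=\Cay(G,S)$ be weakly distance-regular. Put $d(z)=\partial(0,z)$ and $\ell(z)=d(z)+d(-z)$. The nonempty sets $N_{i,j}=\{z\mid\wz\partial(0,z)=(i,j)\}$ form a Schur partition. The nonempty sets $X_g=N_{1,g-1}$ partition $S$, and we also call them \emph{types}. Set $L_g=\rad(X_g)$, $Q_g=\gen{X_g}/L_g$ and $\Delta_g=\Cay(Q_g,\bar X_g)$.

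A \emph{word} is a finite multiset of elements of $S$, its \emph{letters}. It is \emph{closed} if its sum is $0$, and \emph{geodesic} if no shorter word has the same sum. A \emph{$g$-word} is a closed word of length $g$ with a letter in $X_g$. No shorter closed word has such a letter, so the letters of a $g$-word lie in $X_2\cup\dots\cup X_g$. Let $\rho_g$ be the largest number of letters from $X_g$ in a $g$-word. We call $X_g$ \emph{pure} if $\rho_g=g$; this is weaker than purity in the sense of \cite{YLW,YW}. The following facts are immediate.
\begin{itemize}
\item[(W1)] A subword of a $g$-word is geodesic if its complement has a letter in $X_g$. So if a subword of length $i$ and its complement both have such letters, then its sum lies in $N_{i,g-i}$.
\item[(W2)] If the sum of a subword lies in a class meeting $X_{g_1}+\dots+X_{g_k}$, then the subword can be exchanged for letters from $X_{g_1},\dots,X_{g_k}$ with the same sum.
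\item[(W3)] A letter in $X_g$ can be shifted by any element of $L_g$. In particular, $d\leq g$ on $L_g$.
\item[(W4)] If $\rho_g=1$, then $d(-t-t')\geq g-1$ for all $t,t'\in X_g$.
\item[(W5)] A symmetric set on which $d\leq2$ lies in $\{0\}\cup X_2\cup N_{2,2}\cup\pm X_3$.
\end{itemize}

\begin{lemma}\label{edges}
Suppose $X_2\neq\emptyset$.
\begin{itemize}
\item[(i)] Theorem~\ref{main1} (i) holds.
\item[(ii)] If $X_3\subseteq X_2+X_2$, then $X_3\subseteq L_2$.
\item[(iii)] If $g\geq4$ and $\rho_g=1$, then $X_g\not\subseteq\gen{X_2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $Y=X_2$. All classes of $Q_2$ are symmetric by Lemma~\ref{basic} (iii), and (W5) applies to $Y+Y\supseteq L_2$.

(i) If $L_2=0$, then $X_3$ does not meet $\gen Y$. Otherwise $L_2^\#$ contains $N_{2,2}\neq\emptyset$ or $\pm X_3\neq\emptyset$. In either case $\bar Y+\bar Y$ has at most one class besides $\{0\}$ and $\bar Y$, and Lemma~\ref{twostep} applies.

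(ii) Suppose $T=X_3\not\subseteq L_2$. Since $\bar T$ is symmetric and $T$ is not, $L_2\neq0$. So $L_2^\#=N_{2,2}$. The set $T+Y$ is $L_2$-invariant, hence symmetric. By (W5), both $\bar T+\bar Y$ and $\bar Y+\bar Y$ lie in $\{0\}\cup\bar Y\cup\bar T$, which is therefore all of $Q_2$. If $\bar T\cup\{0\}$ were a subgroup, it would lie in $\rad(\bar Y)$. So $\bar T$ generates $Q_2$, and $T$ is symmetric by Lemma~\ref{basic} (ii), a contradiction.

(iii) Otherwise $t+t'\in L_2$ for some $t,t'\in X_g$, contrary to (W3) and (W4).
\end{proof}

We divide the rest of the proof according to the value of $\rho_g$. The type $X_3$ needs separate treatment, in Subsection~\ref{sub3}.

\subsection{The case $\rho_g\geq3$}

For $g\geq3$, we call $X_g$ \emph{circular} if $\Delta_g=C_g$, that is, $X_g=x+L_g$ with $x$ of order $g$ modulo $L_g$. Then $X_g$ is pure, and (W1) and (W3) give
\begin{equation}\label{row}
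N_{j,g-j}=jx+L_g\quad(1\leq j<g),\qquad\{z\mid\ell(z)=g\}=\gen{X_g}\setminus L_g .
\end{equation}
In particular, $d\leq g$ on $\gen{X_g}$.

\begin{lemma}\label{coset}
Let $X=X_g$ be pure with $g\geq3$, and define $N$ for the class $Z=N_{2,g-2}$. If each $N(x)$ is a coset containing $x$, then $X$ is circular.
\end{lemma}
\begin{proof}
The sets $N(x)$ have equal size and $G$ is cyclic, so they are cosets of one subgroup $H$, and $X+H=X$. Choose a generator $x\in X$ of $\gen X$, and a $g$-word in $X$ containing $x$. By (W1) all its letters lie in $N(x)$, so $gx\in H$. If $jx\in X$ with $1\leq j<g$, then $jx$ and $g-j$ copies of $x$ form a closed word after a shift by an element of $H$. This forces $j=1$, so $X=x+H$. A smaller order of $x$ modulo $H$ would likewise give a closed word of length less than $g$.
\end{proof}

\begin{lemma}\label{pure}
If $g\geq4$ and $\rho_g\geq3$, then $X=X_g$ is circular.
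\end{lemma}
\begin{proof}
Take a $g$-word with $\rho_g$ letters $x_1,x_2,\dots$ in $X$. If it had another letter $y$, then $x_1+y\sim x_1+x_2$ by (W1), and (W2) would give more letters in $X$. So $X$ is pure.

Let $x_1,\dots,x_g$ be any $g$-word in $X$, and $Z=N_{2,g-2}$. For distinct $i,j,k$, (W1) gives $R(x_i+x_j)\subseteq N(x_k)$, with equality by \eqref{RN}. Since $g\geq4$, all the sets $N(x_k)$ and $R(x_i+x_j)$ are one set $N$, which contains every $x_k$. For $u\in N$, the same applies to the word $u,x_1+x_2-u,x_3,\dots,x_g$. Hence $N=R(u+x_3)=u+x_3-N$ for all $u\in N$. Thus $N$ is invariant under $N-N$, so it is a coset, and Lemma~\ref{coset} applies.
\end{proof}

\subsection{The case $\rho_g=1$ and $g\leq4$}

We call $X_g$ \emph{absorbed} if $X_{g-1}$ is pure and $X_g\subseteq L_{g-1}$. We shall prove that $\rho_g=1$ always implies that $X_g$ is absorbed. First we record what this gives.

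\begin{lemma}\label{absorbed}
Suppose that $\rho_g=1$ and $T=X_g$ is absorbed. Then $N_{2,g-1}$ is nonempty and contained in $T+T\subseteq L_{g-1}$. If $g\geq4$, then $\Delta_g=C_m$ with $m>g$.
\end{lemma}
\begin{proof}
By (W3) and (W4), $T+T\subseteq T\cup N_{2,g-1}$. We cannot have $T+T\subseteq T$, as $0\notin T$. This gives the first assertion. Every closed word in $T$ has length more than $g$, so $\Delta_g$ has girth more than $g$ and diameter at least $g$. Now apply Lemma~\ref{twostep} (i).
\end{proof}

Let $g\geq4$, $\rho_g=1$, and let $t,y_1,\dots,y_{g-1}$ be a $g$-word with $t\in X_g$. By (W1), each $t+y_i$ lies in $X_{g-1}\cup N_{2,g-2}$. Moreover,
\begin{equation}\label{pairs}
t+y_i\in N_{2,g-2}\text{ for some }i\ \Longrightarrow\ \ell(y_j+y_k)<g\text{ for all }j\neq k .
\end{equation}
Indeed, otherwise $y_j+y_k\sim t+y_i$, and (W2) gives a second letter in $X_g$.

\begin{lemma}\label{small}
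If $g\in\{3,4\}$ and $\rho_g=1$, then $T=X_g$ is absorbed.
\end{lemma}
\begin{proof}
For $g=3$ this is Lemma~\ref{edges} (ii). Let $g=4$ and $X=X_3$. Since $N_{2,2}$ is symmetric, \eqref{pairs} shows that in every $4$-word $t,y_1,y_2,y_3$ we have $t+y_i\in X$, and so $y_j+y_k\in-X$ for $j\neq k$. If two of the $y_i$ were in $X_2$, then $X$ and $T$ would lie in $\gen{X_2}$, contrary to Lemma~\ref{edges} (iii). So two of them are in $X$, and $X$ is pure.

Choose a generator $t\in T$ of $\gen T$, and $x\in X$ with $t+x\in X$. Define $R$ and $N$ for $Z=-X$. If $-t-x=x_1+x_2$ with $x_1,x_2\in X$, then $t,x,x_1,x_2$ is a $4$-word, so $x_1\in N(x)$. By \eqref{RN}, every $x_1\in N(x)$ arises in this way. Then $t+x_1\in X$ and $x+(t+x_1)=-x_2$, so $t+x_1\in N(x)$. Thus $N(x)$ is invariant under $\gen t$, and $x_1+T\subseteq X$. The size of $(x'+T)\cap X$ is independent of $x'\in X$, so $T\subseteq L_3$.
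\end{proof}

\subsection{The case $\rho_g=2$ and $g\geq4$}

\begin{lemma}\label{twisted}
Let $g\geq4$, $\rho_g=2$, $q=g-1$, $X=X_g$ and $A=X_q$. Assume that $A$ is absorbed if $\rho_q=1$. Then $A$ is circular, and the following hold:
\begin{itemize}
\item[(i)] $L_q\subseteq L_g$, $A-X=X$, and $\{z\mid\ell(z)=g\}=X+\gen A$;
\item[(ii)] $A\subseteq X+X\subseteq A\cup N_{2,q}$;
\item[(iii)] $\Delta_g$ is as in Theorem~\ref{main1} (iii)(b);
\item[(iv)] if $\Delta_g\neq C_{2q}$, then $Z'+Z'$ meets $\gen A$ for every class $Z'\subseteq\gen X$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $Z=N_{2,g-2}$. Let $x,x',y_1,\dots,y_{g-2}$ be a $g$-word with $x,x'\in X$. By (W1), $x+y_i\in Z$ and $x+x'\in A\cup Z$. If $x+x'\in Z$, then (W2) gives a $g$-word with three letters in $X$. Hence
\begin{equation}\label{sum}
x+x'\in A\text{ whenever two letters }x,x'\text{ of a $g$-word lie in }X.
\end{equation}
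Conversely, splitting a letter $x+x'\in A$ of a $q$-word gives a $g$-word.

Suppose $\rho_q=1$. Then $A$ is absorbed, so we may take all $y_i$ in $X_{q-1}$. By Lemma~\ref{absorbed}, $x+y_1\in Z\subseteq L_{q-1}$. Thus $-x\in X_{q-1}$, which is absurd. So $\rho_q\geq2$, and we may take $y_1\in A$. Since $x+y_i\sim x+y_1$, repeated use of (W2) puts all the $y_i$ in $A$. By \eqref{sum}, $A$ is pure. If $q\geq4$, it is circular by Lemma~\ref{pure}.

Let $q=3$, so $Z=N_{2,2}\subseteq X+A\subseteq\gen X$. For $x\in X$ and $z\in Z$, put
\[\alpha(x)=\{a\in A\mid x+a\in Z\},\qquad\beta(z)=\{a\in A\mid z-a\in X\}.\]
As in \eqref{RN}, $|\beta(z)|\geq|\alpha(x)|$. Fix $x'\in X$ and let $\alpha=\alpha(x')$. Take $a_2\in\alpha$ and $z=-x'-a_2\in Z$. For each $a_1\in\beta(z)$, the letters $z-a_1,x',a_1,a_2$ form a $4$-word. So $a_1\in\alpha$ by (W1), and $a_1+a_2\in-A$ by \eqref{sum}. Hence $\beta(z)=\alpha$ and $\alpha+\alpha\subseteq-A$. Any other expression of $a_1+a_2$ as a sum of two letters of $A$ gives another $4$-word, so both letters lie in $\alpha$. With $R$ and $N$ defined for $-A\subseteq A+A$, we get $R(a_1+a_2)\subseteq\alpha\subseteq N(a_1)$ for all $a_1,a_2\in\alpha$, and equality holds by \eqref{RN}. So $\alpha=a_1+a_2-\alpha$ for all $a_1,a_2\in\alpha$, and $N(a_1)=\alpha$ is a coset containing $a_1$. Every element of $A$ lies in some $\alpha(x')$, so $A$ is circular by Lemma~\ref{coset}.

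(i) Every $x\in X$ lies in a $g$-word $x,x',a_1,\dots,a_{q-1}$ with $a_i\in A$, and $a_1$ can be chosen freely. Thus $X+A\subseteq Z\subseteq\gen X$. By Lemma~\ref{basic} (i), $|X+L_q|=|X+A|\leq|X|$. Hence $L_q\subseteq L_g$, and so $A-X=X$. The same words show that $N_{j,g-j}=X+(j-1)a_1$ for $1\leq j\leq q$.

(ii) Let $z=x_1+x_2$ with $x_i\in X$, and let $a\in A$. If $z\in ja+L_q$ with $1\leq j\leq q$, then $x_1,x_2$ lie, after a shift, in a closed word of length $q+2-j$. So $j=1$ and $z\in A$. Let $z\notin\gen A$. Up to a shift, $-z$ is the sum of $a-x_1$, $a-x_2$ and $q-2$ copies of $a$. If $z\in S$, this gives a $g$-word violating \eqref{sum}. If $d(-z)<q$, then $x_1,x_2$ lie in a $g$-word, again violating \eqref{sum}. Thus $z\in N_{2,q}$.

(iii) The image of $A$ in $Q_g$ is a class $\{a\}$ to which Lemma~\ref{kneser} applies. The order of $a$ is $q$, since an order $j<q$ would give a closed word of length $j+1<g$ with two letters in $X$. In case (ii) of that lemma, $m\in\{q,2q\}$ and there is a closed word of length $m$ in $X$. So $m=2q$.

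(iv) Here $\bar X+\bar X\neq\{a\}$, so $N_{2,q}$ does not map to $a$. As $X+X$ is $L_g$-invariant, (ii) gives $A+L_g=A$, so $L_g=L_q$. Now use the last assertion of Lemma~\ref{kneser}.
\end{proof}

\subsection{The case $g=3$}\label{sub3}

In this subsection $X=X_3$, $L=L_3$ and $Q=Q_3$. We use the notation of Lemma~\ref{structure}, and note that $-1\notin K$.

\begin{prop}\label{three}
One of the following holds.
\begin{itemize}
\item[(i)] $X+X\subseteq X_2\cup N_{2,2}$, and $\Delta_3$ is $C_4$, $C_4\times K_h$ or $T(\nu,\nu/2-1)$. The involution $\iota$ of $Q$ lies in $\bar X+\bar X$, and $\bar Z+\bar Z$ meets $\{0,\iota\}$ for every class $\bar Z$ of $Q$.
\item[(ii)] $\Delta_3=J(p,p')$, and $d\leq2$ on $\gen X$.
\item[(iii)] $X$ is pure, and $\Delta_3$ is $C_3$, $C_3\times K_h$, $P(p)$ or $E$.
\end{itemize}
\end{prop}
\begin{proof}
By (W5), the preimage of a symmetric class in $\bar X+\bar X$ lies in $X_2\cup N_{2,2}$. So there are at most two such classes, and if there are two, their preimages are $X_2$ and $N_{2,2}$.

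\medskip
\textbf{Case 1.} $\nu$ is even and $\nu/2\in K+K$.

The class $\{\iota\}$ lies in $\bar X+\bar X$, so $\iota-\bar X=\bar X$ and $X+X$ is symmetric. As $\nu$ is even, $X+X$ misses $\pm X$. Hence $X+X\subseteq X_2\cup N_{2,2}$, and Lemma~\ref{kneser} with $a=\iota$ gives (i).

\medskip
\textbf{Case 2.} Case 1 fails, and $\bar X+\bar X$ contains a symmetric class.

Let $O=K(1+\sigma)$ be a symmetric orbit in $K+K$, and let $m$ be the additive order of $1+\sigma$. Then $\sigma\equiv-1\pmod{\nu/m}$, and some $\sigma'\in K$ satisfies $\sigma'\equiv-1\pmod m$. Since $\sigma$ negates $1+\sigma'$, the orbit $O'=K(1+\sigma')$ is symmetric too.

We claim that $O'\not\subseteq\gen O$. Otherwise $\sigma'\equiv-1$ modulo $\nu/m$ as well. So $\sigma'\equiv-1$ modulo every prime divisor of $\nu$, and modulo $4$ if $8\mid\nu$. Replacing $\sigma'$ by an odd power, we may assume that its order is a power of $2$. Then $-\sigma'\neq1$ is congruent to $1$ modulo the odd part of $\nu$, and modulo $4$ if $8\mid\nu$. The units with these properties form a cyclic $2$-group. It is nontrivial only if $4\mid\nu$, and then its involution is $1+\nu/2$. If $-\sigma'$ is this involution, we are in Case 1. If not, an even power of $\sigma'$ equals $1+\nu/2$, and $\iota\in\rad(\bar X)$. Both are impossible, and the claim follows.

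Each symmetric orbit in $K+K$ gives $2^r$ symmetric classes in $\bar X+\bar X$. So $r=0$, there are exactly two such classes, and $N_{2,2}\not\subseteq\gen{X_2}$ by the claim. Also $X\not\subseteq\gen{X_2}$ by Lemma~\ref{basic} (iii). By (W5), $M=X_2\cup\{0\}$ is a subgroup. As $X_2$ is $L$-invariant, $L=0$. Since $M^\#$ is a $K$-orbit and Case 1 fails, $|M|$ is an odd prime $p$.

We have $-X\subseteq X+M$, so $X+M$ is symmetric, and (W5) gives $X+M\subseteq\pm K\cup N_{2,2}$. If $p^2\mid\nu$, then $1+M$ is a group of units of odd order inside $\pm K$. It then lies in $K$, and $M\subseteq\rad(X)$, a contradiction. So $Q=Q'\times\Z_p$. Let $K'$ be the projection of $K$ to $Q'$. The non-unit $(1,0)$ lies in $X+M$, so $N_{2,2}=K'\times\{0\}$, $K'=-K'$ and $\pm K=K'\times\Z_p^\#$. As $K$ has index $2$ in this group and projects onto both factors,
\[K=\{(u,t)\mid\chi(u)=(\tfrac tp)\}\]
for a surjective character $\chi\colon K'\to\{\pm1\}$. With $\varepsilon=(\frac{-1}p)$, we have $\chi(-1)=-\varepsilon$.

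If $u,u'\in K'$ and $\chi(uu')=\varepsilon$, then $(u+u',0)$ lies in a symmetric class in $X+X$, so $u+u'\in K'$. Suppose that $z=u+u'\notin K'\cup\{0\}$. Then $\chi(uu')=-\varepsilon$ in every such expression of $z$. For each $v\in K'$ with $\chi(v)=\varepsilon\chi(u)$, both $u+v$ and $u'-v$ lie in $K'$. So more than $|K'|/2$ elements occur as first summands of $z$, and $\chi$ takes both values on them. Hence $(z,t+t')\in X+X$ whenever $(\frac{tt'}p)=-\varepsilon$, and these sums $t+t'$ cover $\Z_p^\#$. The same holds for $-z$. Thus $(z,1)$ and $(-z,-1)$ both lie in $X+X$, contrary to (W5).

Therefore $Q'=K'\cup\{0\}$. So $|Q'|$ is a prime $p'$, $\chi$ is the Legendre symbol, and $Q=M\cup N_{2,2}\cup\pm X$. This gives (ii).

\medskip
\textbf{Case 3.} $\bar X+\bar X$ contains no symmetric class.

If $\rho_3=2$, then $X_2\subseteq X+X$. If $\rho_3=1$, then $N_{2,2}\subseteq X+X$ by Lemmas~\ref{small} and \ref{absorbed}. So $X$ is pure. Three units of $\Z_\nu$ then have sum $0$, so $\nu$ is odd. We may assume $|\bar X|>1$, as otherwise $\Delta_3=C_3$.

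By Lemmas~\ref{pure}, \ref{small} and \ref{twisted}, $X_4$ is empty, contained in $L$, or circular. If $X_4=t+L_4$ is circular and lies in $\gen X$, then $3t\in L+L_4$ by Lemma~\ref{basic} (iv), and $4t\in L_4$. So $X_4$ meets $L$. In all cases,
\begin{equation}\label{X4}
X_4\cap\gen X\subseteq L .
\end{equation}
If $X_5$ met $X+X$, we could take $t_1+t_2+t_3\in L$ with $t_i\in X_5$ and split $t_3$, obtaining a closed word of length $4$ containing $t_1$. Since $d(-z)\leq4$ for $z\in X+X$, and $X+X$ misses $L$, we conclude that
\begin{equation}\label{XX}
X+X\subseteq\pm X\cup N_{2,3}\cup N_{2,4}.
\end{equation}

\textbf{Case 3.1.} $N_{2,4}$ meets $X+X$.

We adapt the circuit of length $6$ used in \cite[Section 4, Step 3]{MWY}. By Lemma~\ref{basic} (iv), every element of $N_{2,4}$ occurs in a triple $z_1,z_2,z_3\in N_{2,4}$ with sum in $L$. Write $z_i=x_i+x_i'$ with $x_i,x_i'\in X$ in any way, and shift $x_2'$ so that the six letters form a closed word. The four letters outside the first pair form a geodesic word, and so do the four outside the third pair. Hence $z_1+x_2\in N_{3,3}$. By symmetry, $z_i+x_j\in N_{3,3}$ for all $i\neq j$.

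Let $V=\gen{\bar N_{3,3}}$. All classes in $V$ are symmetric, so $V\neq Q$. Modulo $V$ we have $x_j\equiv x_j'\equiv-z_i$, so $z_j\equiv-2z_i$ for $i\neq j$. Thus $3z_i\equiv0$ and $3x_j\equiv0$. Any element of $X$ can serve as $x_j$, so $|Q/V|=3$. Then $V=3\Z_\nu\times Q_1\times\dots\times Q_r$, and some $\sigma\in K$ satisfies $\sigma\equiv-1\pmod{\nu/3}$. If $9\mid\nu$, then $\sigma^3=-1$, which is impossible. So $Q=\Z_3\times V$ and $\sigma\equiv1\pmod3$. The group $K$ acts trivially on $\Z_3$, since otherwise the class of $1+\sigma=(2,0)$ would be symmetric.

Thus $\bar X=\{1\}\times X'$, where $X'$ is a symmetric class generating $V$. By \eqref{XX}, $X'+X'$ has at most three classes, and these include $\{0\}$ and, by purity, $X'$. By Lemma~\ref{twostep}, $\Cay(V,X')$ is complete or a Paley graph with more than $5$ vertices. In the first case $\Delta_3=C_3\times K_h$. We exclude the second.

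Let $X''$ be the other nonzero class in $V$, and let $P',P''\subseteq G$ be the preimages of $X',X''$. They are symmetric and lie in $X+X+X$. By \eqref{XX}, $N_{2,3}$ and $N_{2,4}$ both lie over $2\in\Z_3$, and the preimage of $\{2\}\times X''$ is one of them. Suppose that a class in $P'$ had $d\leq2$. Adding $X$ to it would give $d\leq3$ on the whole preimage of $\{1\}\times V$, which contains $-N_{2,4}$. So $P'=N_{3,3}$. If a class in $P''$ had $d=1$, adding $X$ would give $d\leq2$ on the preimage of $\{1\}\times X''$, which is $-N_{2,3}$ or $-N_{2,4}$. It follows that $P''=N_{2,2}$.

Write an element of $P''$ as $s_1+s_2$ with $s_i\in X_2\cup X\cup X_4$. As $X''$ is not a coset, $X_4$ is not circular by \eqref{row}, so $X_4\subseteq L$. If $s_1\in X_4$, then $s_2\in P''\cap S=\emptyset$. If $s_1\in X$, then $s_2$ lies over $2\in\Z_3$, so it is in none of $X_2,X,L$. Hence $N_{2,2}\subseteq X_2+X_2$, and $P'\subseteq\gen{N_{2,2}}\subseteq\gen{X_2}$. If $L_2\neq0$, then $L_2$ contains $N_{2,2}$ or $X$ by (W5), hence $P'$, contrary to (W3). So $L_2=0$, and $N_{2,2}$ is the set of vertices at distance $2$ from $0$ in $\Delta_2$. Now $\Delta_2$ has diameter at least $3$, $|N_{2,2}|>2$, and $N_{2,2}\cup\{0\}$ is not a subgroup. This contradicts Lemma~\ref{edges} (i).

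\medskip
\textbf{Case 3.2.} $X+X\subseteq\pm X\cup N_{2,3}$.

If $r\geq1$, then $\Delta_3=C_3\times K_h$ by Lemma~\ref{basic} (v) and purity. Let $r=0$.

Suppose that $K$ contains an involution $\sigma$. Then $Q=Q'\times Q''$ with both factors nonzero and $\sigma=(-1,1)$. Let $K',K''$ be the projections of $K$. The non-unit $1+\sigma=(0,2)$ lies in $K+K$, so $\bar N_{2,3}=\{0\}\times2K''$ and $K''\neq-K''$. Projecting to $Q'$ gives $K'+K'\subseteq K'\cup\{0\}$, so $Q'=\Z_p$ with $p$ prime and $K'=\Z_p^\#$. The fibres $F_t=\{u\mid(u,t)\in K\}$, $t\in K''$, are cosets of a multiplicative group $F$ containing $-1$. If $F_t\neq F_{t'}$, then $0\notin F_t+F_{t'}$, so $(F_t+F_{t'})\times\{t+t'\}\subseteq\pm K$. As $K''$ and $-K''$ are disjoint, $|F_t+F_{t'}|\leq|F|$, contrary to Kneser's theorem. Hence $K=\Z_p^\#\times K''$. Now $\{0\}\times(K''+K'')\subseteq\bar N_{2,3}$, so $|K''+K''|\leq|K''|$. Thus $K''$ is an additive coset, hence a single element, and $\Delta_3=C_3\times K_p$.

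Finally, let $|K|$ be odd, so that no nonzero class of $Q$ is symmetric. The set $X-X\subseteq X+X+X$ is symmetric and has $d\leq3$. By \eqref{X4}, it lies in $L\cup\pm X\cup\pm N_{2,3}$. If $N_{2,3}$ does not meet $\gen X\setminus L$, then $Q=\{0\}\cup\pm K$, and $\Delta_3=P(\nu)$. Otherwise Lemma~\ref{four} applies in $Q$, and $K$ has four nonzero orbits. Each divisor of $\nu$ other than $1$ accounts for at least two of them, so $\nu$ is $p$ or $p^2$ with $p$ prime. If $\nu=p^2$, then $|K|=p(p-1)/2$, so $1+p\Z_\nu\subseteq K$ and $\rad(\bar X)\neq0$. Hence $\nu$ is prime, and $\Delta_3=E$ by Lemma~\ref{four}.
\end{proof}

\subsection{The case $\rho_g=1$ and $g\geq5$}

\begin{lemma}\label{large}
If $\rho_g=1$, then $T=X_g$ is absorbed.
\end{lemma}
\begin{proof}
We use induction on $g$. By Lemma~\ref{small} we may assume $g\geq5$. By induction, Lemma~\ref{twisted} applies to every $X_h$ with $4\leq h<g$ and $\rho_h=2$. Put $A=X_{g-1}$ and $Z=N_{2,g-2}$.

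\medskip
\textbf{Case 1.} Some $g$-word has letters $t\in T$ and $y$ with $a=t+y\in A$.

Every $(g-1)$-word $a,s_2,\dots,s_{g-1}$ gives a $g$-word $t,y,s_2,\dots,s_{g-1}$, and $t+s_i\in A\cup Z$.

If $\rho_{g-1}=1$, take all $s_i\in X_{g-2}$. By Lemma~\ref{absorbed}, $t+s_2\in A\cup Z\subseteq L_{g-2}$. So $-t\in X_{g-2}$, which is absurd.

Suppose $\rho_{g-1}=2$. Then $B=X_{g-2}$ is circular, and we may take $s_2=b\in B$. Since $\ell(t)=g$, Lemma~\ref{twisted} (i) gives $t\notin A+\gen B$. So $t+b\in Z$ and $y\notin\gen B$. By (W1) and \eqref{pairs}, $g-2\leq\ell(y+b)\leq g-1$. By \eqref{row} and Lemma~\ref{twisted} (i), $y\in A+\gen B$, so the letter $y$ is in $A$. Hence $-t+b=y+(b-a)\in A+A\subseteq B\cup N_{2,g-2}$. It is not in $B$, because $t+b\notin B$. Thus $-t+b\sim t+b$, so $-t+b\in T+B$, and $t+t'\in L_{g-2}$ for some $t'\in T$. This contradicts (W3) and (W4).

So $A$ is circular, and we take all $s_i\in A$. If $t+s_2\in A$, then $t\in L_{g-1}$. Otherwise $\ell(y+s_2)=g-1$ by (W1) and \eqref{pairs}. Then $y$ and $t$ lie in $\gen A$, and $t\in L_{g-1}$ by \eqref{row}. Thus $T$ is absorbed.

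\medskip
\textbf{Case 2.} In every $g$-word $t,y_1,\dots,y_{g-1}$ with $t\in T$, all $t+y_i$ lie in $Z$.

By (W2), we may assume that all $y_i$ lie in one type $X_h$, $h<g$. Then $T\subseteq\gen{X_h}$ and $d(-t)=g-1\geq4$. By Lemma~\ref{edges} (iii), $h\geq3$.

Let $h=3$. In case (i) of Proposition~\ref{three}, some $t+t'\in T+T$ maps to $0$ or $\iota$. Then $d(-t-t')\leq3$, contrary to (W4). In the other cases $d\leq3$ on $\gen{X_3}$, unless $\Delta_3=C_3\times K_m$ for some $m$. In that case $-t$ lies over $(1,0)$, the only vertex at distance more than $3$. Then $T+X_3$ is the preimage of $\{0\}\times\Z_m^\#$, which is symmetric. So $d(-t-y_1)\leq2<g-2$, a contradiction.

Let $h\geq4$. If $\rho_h=1$, then $-t\in L_{h-1}$ and $d(-t)\leq h-1$, which is too small. Suppose $\rho_h=2$. If $\Delta_h=C_{2h-2}$, then $y_1+y_2+y_3\in X_{h-1}+X_h$, so the $y_i$ do not form a geodesic word. Otherwise some $t+t'\in T+T$ lies in $\gen{X_{h-1}}$ by Lemma~\ref{twisted} (iv), and $d(-t-t')\leq h-1$, contrary to (W4). So $X_h$ is circular. Then $g-1=d(-t)\leq h$, so $h=g-1$, and $t\in L_{g-1}$ by \eqref{row}.
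\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Part (i) is Lemma~\ref{edges} (i), and (ii) follows from Proposition~\ref{three}. Let $g\geq4$. By Lemma~\ref{large}, the assumptions about absorbed types in Lemmas~\ref{absorbed} and \ref{twisted} always hold. The cases $\rho_g\geq3$, $\rho_g=2$ and $\rho_g=1$ give (a), (b) and (c), by Lemmas~\ref{pure}, \ref{twisted} and \ref{absorbed} respectively.
\end{proof}

\begin{remark}\label{sharp}
No family can be dropped from Theorem~\ref{main1}. The graphs in (i) are distance-regular, and $C_g$, $P(p)$, $E$ and $C_3\times K_h$ ($h>3$, $3\nmid h$) are weakly distance-regular \cite{MWYZ}. By Theorem~\ref{main2}, case (c) occurs in $C_{g-1}[C_m]$ for $g<m\leq2g-2$, and $C_{2g-2}$ occurs in $\Cay(\Z_{2g-2},\{1,2\})$.

For $J(p,p')$, add the elements of order $p$ to its connection set $K$. The four nonzero $K$-orbits then have two-way distances $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$.

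For $C_{2q}\times K_h$, with $q\geq2$ and $h\geq3$ prime to $2q$, take
\[\Cay\bigl(\Z_{2q}\times\Z_h,\{(2,0)\}\cup(\{1\}\times\Z_h^\#)\bigr).\]
A direct computation shows that its two-way distance classes are the sets $\{(i,0)\}$ and $\{i\}\times\Z_h^\#$. For $h=3$ this also gives examples of $T(\nu,\sigma)$. We do not determine all the values of $m$ in (c), or all the pairs $(\nu,\sigma)$, that occur.
\end{remark}

\section{The proof of Theorem~\ref{main2}}

The digraphs in the table are weakly distance-regular, and their two-way distances are found by direct computation. For the last two, the classes are the orbits of multiplication by $3$ and by $4k-1$ respectively.

In $\Delta[t\Sigma]$, vertices in different copies of $t\Sigma$ have the same two-way distance as their images in $\Delta$. Inside one copy, the two-way distance is obtained from that of $t\Sigma$ by \eqref{trunc}. So for an admissible triple, the two-way distance relations form the wreath product of the schemes of $\Delta$, $K_t$ and $\Sigma$. (For $\Sigma=K_1$, compare \cite[Proposition 2.4]{WS}.) A lexicographic product of circulants is a circulant, and the first assertion follows.

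For the converse, let $\Gamma=\Cay(G,S)$ and keep the notation of Section 3. We proceed in four steps.

\begin{step}\label{s1}
It suffices to find a closed subgroup $L\neq G$ such that $S\setminus L$ is a union of $L$-cosets and $\Delta=\Cay(G/L,(S\setminus L)/L)$ is in the table.
\end{step}

In this situation $\Gamma\cong\Delta[t\Sigma]$, where $\Sigma=\Cay(\gen{S\cap L},S\cap L)$ and $t=|L:\gen{S\cap L}|$. Since sums of classes are unions of classes, the two-way distance of $t\Sigma$ is constant on each class in $L$. On the other hand, its image under \eqref{trunc} determines the class. So the classes in $L$ are exactly its level sets. Hence $\Sigma$ is weakly distance-regular, and \eqref{trunc} is injective on $D$. The image of $D$ misses $\wz\partial(\Delta)$ because $L$ is closed. The types of $\Sigma$ are classes of $\Gamma$, so $\Sigma$ inherits assumption (i) or (ii).

\begin{step}\label{s2}
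If $X_g$ generates $G$ and $\Delta_g$ is $C_g$, $P(p)$ or $E$, then $S\setminus X_g\subseteq L_g$.
\end{step}

For $C_g$ this follows from \eqref{row}. In the other cases $g=3$, and every class outside $L_3$ has the form $mX_3$ by Lemma~\ref{basic} (ii). Such a class is non-symmetric and contains a closed word of length $3$. If it lies in $S$, it is $X_3$.

\begin{step}\label{s3}
The theorem holds if $n$ is a prime power.
\end{step}

The subgroups of $G$ form a chain, so some type $X=X_g$ generates $G$. Put $L=L_g$. By Lemma~\ref{large}, $\rho_g\neq1$. The direct products and the digraphs $J(p,p')$ in Theorem~\ref{main1} do not occur, since $Q_g$ is indecomposable. If $g\geq3$ and $X$ is pure, then Step~\ref{s2} applies by Lemma~\ref{pure} and Proposition~\ref{three}. So let $\rho_g=2$.

Suppose $g=2$. We show that $S\setminus X\subseteq L$. If $\Delta_2$ is complete or a Paley graph, then every class outside $L$ is symmetric by Lemma~\ref{basic} (ii), and we are done. Let $\Delta_2$ be an $m$-gon with $m\geq5$ and $\bar X=\{\pm1\}$. Suppose that another type $T$ has image $\{\pm j\}$, where $2\leq j\leq m/2$. As $T$ is not symmetric, $L\neq0$. By (W5), $L^\#$ and the preimage of $\{\pm2\}$ are $N_{2,2}$ and $\pm X_3$ in some order. By Lemma~\ref{edges} (ii), $N_{2,2}$ is the latter set, so $j\geq3$. Applying (W5) to the symmetric set $T+X$ gives $j\pm1\in\{0,\pm1,\pm2\}$ modulo $m$. This forces $m=6$, which is not a prime power.

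Suppose $g\geq4$, and let $q=g-1$. For a prime power $\nu$, a square root $\sigma$ of $1$ other than $1$ and $1+\nu/2$ satisfies $2(1+\sigma)=0$. Since $\rad(\bar X)=0$ and $q\geq3$, Lemma~\ref{twisted} leaves only $\Delta_g=C_{2q}$. As $X_q\not\subseteq L$, we have $L\subseteq\gen{X_q}$. Both $L$ and $L_q$ have index $q$ in this group, so they are equal. By \eqref{row} and Lemma~\ref{twisted} (i), $\ell$ takes only the values $q$ and $g$ outside $L$. Hence $S\setminus L=X_q\cup X$, and $\Delta=\Cay(\Z_{2q},\{1,2\})$.

Suppose $g=3$. Then $X_2\subseteq X+X$, and Proposition~\ref{three} (i) holds. First let $\Delta_3=C_4$, so that $L=4G$ and $X=1+L$. If $X_2\neq2+L$, then $N_{2,2}$ meets $2+L$, and (W5) forces $X_2+X_2=\{0\}$. But then $2+4G$ contains an involution, so $|G|=4$ and $X_2=2+L$ after all. Thus $X_2=2+L$, and $\Delta=\Cay(\Z_4,\{1,2\})$.

Now let $\Delta_3=T(\nu,\nu/2-1)$, where $8\mid\nu$. The classes $\{\nu/2\}$ and $\{\pm2\}$ of $\bar X+\bar X$ have preimages $X_2$ and $N_{2,2}$ in some order. Since $L\subseteq X_2+X_2$, (W5) gives $L=0$. Classes of even elements are symmetric, and classes of odd elements have the form $mX$. If $X_2=\{\nu/2\}$, then $X_2\subseteq mX+mX$, so $mX\subseteq S$ implies $mX=X$. Hence $S=\{1,\nu/2-1,\nu/2\}$. If $X_2=\{\pm2\}$, then $4\in X_2+X_2$ and (W5) give $\nu=8$, and $S=\{1,2,3,6\}$.

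\begin{step}\label{s4}
The theorem holds if $n$ and all $|X_g|$ are odd.
\end{step}

A nonzero symmetric class in a group of odd order has even size. So no type has a nonzero symmetric image modulo a closed subgroup. In particular, $X_2=\emptyset$.

Let $U$ be a maximal proper closed subgroup. It contains the radical of every class $B$. Otherwise $\rad(B)+U=G$, so $B$ meets $U$; then $B\subseteq U$ and $\rad(B)\subseteq B-B\subseteq U$. So a type $X_g$ outside $U$ is not absorbed, and $\rho_g\geq2$. As $\Delta_g$ has odd order and odd valency, Section 3 shows that $X_g$ is pure and $\Delta_g$ is $C_g$, $P(p)$ or $E$.

Suppose that $X_g$ and $X_h$ are both outside $U$, with $g<h$. Then $X_h$ is circular and generates $G/U$. So all classes of $G/U$ are singletons, and $|G/U|$ is a prime $s$. Since $Q_g$ maps onto $G/U$, the type $X_g$ is circular too. A generator $z$ of the Sylow $s$-subgroup of $G$ lies in $\gen{X_g}\cap\gen{X_h}$ but not in $U$. Then \eqref{row} gives $g=\ell(z)=h$, a contradiction. So there is exactly one type $X=X_g$ outside $U$.

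Suppose $\gen X\neq G$. Let $W$ be a shortest closed word having a letter in $X$ and a letter outside $\gen X$. It has at least two letters $y_1,y_2$ outside $\gen X$, and they lie in $U$. Its letters in $X$ have their sum in $U$. Since $X$ is not symmetric modulo $U$, there are at least three of them, say $x_1,x_2,x_3,\dots$. We claim that $x_1+x_2\notin X+U$. This is clear if $X$ is circular. Otherwise $\gen X\cap U=L_3$, so by minimality $W$ has exactly three letters in $X$, and $x_1+x_2\in-X+U$.

Consider a subword of $W$ of length $i$ whose sum is outside $\gen X$, and such that it and its complement both have letters in $X$. By minimality both are geodesic, so the sum lies in $N_{i,|W|-i}$. If $y_1+y_2\notin\gen X$, we obtain $x_1+x_2+y_1\sim x_1+y_1+y_2$. Modulo $U$, this contradicts the claim. So $y_1+y_2\in\gen X$. But $x_1+y_1\sim x_1+y_2$, so the type of $y_1$ has a nonzero symmetric image modulo $\gen X$, which is impossible.

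Hence $\gen X=G$, and Steps~\ref{s2} and \ref{s1} complete the proof of Theorem~\ref{main2}.\qed

\begin{thebibliography}{99}

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{EP1} S. Evdokimov and I. Ponomarenko, Characterization of cyclotomic schemes and normal Schur rings over a cyclic group, \emph{St. Petersburg Math. J.} 14 (2003), 189--221.

\bibitem{EP2} S. Evdokimov and I. Ponomarenko, Schurity of S-rings over a cyclic group and generalized wreath product of permutation groups, \emph{St. Petersburg Math. J.} 24 (2013), 431--460; arXiv:1012.5393.

\bibitem{LM} K.~H. Leung and S.~H. Man, On Schur rings over cyclic groups, II, \emph{J. Algebra} 183 (1996), 273--285.

\bibitem{MP} \v S. Miklavi\v c and P. Poto\v cnik, Distance-regular circulants, \emph{European J. Combin.} 24 (2003), 777--784.

\bibitem{MWY} A. Munemasa, K. Wang and Y. Yang, Primitive weakly distance-regular circulant digraphs, arXiv:1908.08658.

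\bibitem{MWYZ} A. Munemasa, K. Wang, Y. Yang and W. Zhu, Weakly distance-regular circulants, I, arXiv:2307.12710.

\bibitem{Nat} M.~B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer, 1996.

\bibitem{WS} K. Wang and H. Suzuki, Weakly distance-regular digraphs, \emph{Discrete Math.} 264 (2003), 225--236.

\bibitem{Wie} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\bibitem{YLW} Y. Yang, B. Lv and K. Wang, Quasi-thin weakly distance-regular digraphs, arXiv:1609.04962.

\bibitem{YW} Y. Yang and K. Wang, Thick weakly distance-regular digraphs, \emph{Graphs Combin.} 38 (2022), Paper 37.

\end{thebibliography}

\end{document}
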